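\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linkcolor=blue,citecolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\vs}[1]{\textnormal{v}(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\smallskip\noindent\textsf{#1:} }
\newcommand{\pclaim}{\smallskip\noindent\texttt{Proof of the Claim:} }

\title[Points in a maximal intersecting family]{\textnormal{The exact maximum number of points\\ in a maximal intersecting family of large sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Lov\'asz asked for the largest number $N(k)$ of points in a maximal intersecting family of $k$-sets, and gave an example with $2k-2+\frac12\binom{2k-2}{k-1}$ points. Majumder conjectured that this example is optimal. Iarovikova, Kupavskii, Liu, Lobatskii and Shubin recently showed that it is optimal up to a factor $1+o(1)$. In this paper we prove that $N(k)=2k-2+\frac12\binom{2k-2}{k-1}$ for every $k\geq10^9$. For these $k$ the example is the only extremal family, and every nearly extremal family is close to it. The conjecture remains open for $5\leq k<10^9$.
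\end{abstract}
\maketitle

\section{Introduction}

We use the terminology of \cite{Maj}. The members of a family $\F$ of finite sets are its \emph{blocks}, their union $P_\F$ is its set of \emph{points}, and $\vs{\F}=\#(P_\F)$. A \emph{blocking set} is a set meeting all the blocks. The family is \emph{intersecting} if each block is a blocking set.

\begin{definition}
A \emph{maximal intersecting family of $k$-sets}, or $MIF(k)$, is an intersecting family of $k$-sets which ceases to be intersecting when any further $k$-set, on old or new points, is added to it.
\end{definition}

Thus a $MIF(k)$ has the following two properties.
\begin{itemize}
\item[(M1)] Every set with fewer than $k$ elements is disjoint from some block.
\item[(M2)] Every $k$-set which is not a block is disjoint from some block.
\end{itemize}
Erd\H{o}s and Lov\'asz \cite{EL} showed that an intersecting family of $k$-sets satisfying (M1) has at most $k^k$ blocks. Hence
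\[
N(k):=\max\{\vs{\F}:\F\text{ is a }MIF(k)\}
\]
is finite. Their family $\mathcal L_k$, recalled in Construction~\ref{con:EL}, gives
\begin{equation}\label{eq:lower}
N(k)\geq 2k-2+\frac12\binom{2k-2}{k-1}.
\end{equation}
Hanson and Toft \cite{HT} proved equality for $2\leq k\leq4$. Tuza \cite{Tuza} obtained the upper bound $(2+o(1))\binom{2k-2}{k-1}$. Majumder \cite{Maj} lowered the constant $2$ to $\frac32$ and, in the arXiv version of his paper, posed the following.

\begin{conjecture}[Majumder]
Equality holds in \eqref{eq:lower} for all $k\geq2$.
\end{conjecture}

The best result so far is due to Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS}, who proved that
\begin{equation}\label{eq:asym}
N(k)=\Big(\frac12+o(1)\Big)\binom{2k-2}{k-1}.
\end{equation}
The object of this paper is to remove the error term. In Theorem~\ref{thm:main} we prove:
\begin{equation}\label{eq:main}
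N(k)=2k-2+\frac12\binom{2k-2}{k-1}\qquad\text{for all }k\geq10^9.
\end{equation}
We also show that, for these $k$, the family $\mathcal L_k$ is the unique extremal family up to isomorphism. More generally, a $MIF(k)$ with at least $N(k)-t$ points contains all but $150kt$ of the $\binom{2k-2}{k-1}$ blocks of a copy of $\mathcal L_k$ which leave the core of that copy.

To describe the proof we need a second notion.

\begin{definition}
An \emph{intersecting set pair system}, or $ISP$, is a finite collection of pairs $(A_i,B_i)$ of finite sets such that $A_i\cap B_h$ is empty exactly when $i=h$. It is an $ISP(a,b)$ if all the $A_i$ have size $a$ and all the $B_i$ have size $b$.
\end{definition}

Bollob\'as \cite{Bol} proved that every $ISP$ satisfies
\begin{equation}\label{eq:bol}
\sum_i\binom{\#(A_i)+\#(B_i)}{\#(A_i)}^{-1}\leq1.
\end{equation}
We shall also use the proof by random orderings (see \cite{Kat}). In a uniformly random ordering of the points, the events ``all of $A_i$ precedes all of $B_i$'' are pairwise disjoint, and their probabilities are the terms of \eqref{eq:bol}.

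In a $MIF(k)$ we single out certain points, called \emph{solitary}, no two of which share a block. As in \cite{Maj}, such points give an $ISP(k-1,k-1)$ with two pairs for each point. Let $\eps$ be the amount by which the size of this $ISP$ falls short of $\binom{2k-2}{k-1}$. We make every error term proportional to $\eps$, and arrive at
\[
\vs{\F}\leq2k-2+\frac12\binom{2k-2}{k-1}-\frac{\eps}{50}.
\]
There are three steps. Theorem~\ref{thm:stab} is a stability form of \eqref{eq:bol}: all but $O(k\eps)$ of the pairs partition one and the same set $X$. Theorem~\ref{thm:heavy} adds a small multiple of $\eps$ points to $X$, so that every block has only $O(\log k)$ points outside the resulting set. Theorem~\ref{thm:light} counts the points outside this set. Here maximality is used to show that a point which is not solitary costs about $\frac54$ times as much as a solitary one.

The last step follows the scheme of \cite[Sections~2.2 and~5]{IKLLS}: order part of the point set at random, discard conflicting pairs, and apply a weighted inequality to the traces on the remaining points. The estimate \eqref{eq:clash} below is their lemma on conflicting pairs. Theorem~\ref{thm:cube} is a variant of their inequality for singleton intersections, with prescribed pairs and two kinds of weights. We prove it by a random restriction argument of the kind used by Chiarelli, Hatami and Saks \cite{CHS} and by Wellens \cite{Wel} for Boolean functions. Theorem~\ref{thm:heavy} is a relative version of the method of minimal subfamilies in \cite{Tuza,Maj}. What we add to these ideas is the stability theorem (for a weaker one, see \cite{IKLLS}), the extra cost of the non-solitary points, and the control of all errors by $\eps$. The proof does not use \eqref{eq:asym}.

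Erd\H{o}s and Lov\'asz originally asked their question for \emph{$3$-chromatic} intersecting families, that is, those in which every $2$-colouring of the points leaves a monochromatic block. Corollary~\ref{cor:chrom} answers that question too for $k\geq10^9$.

We have not proved the whole conjecture: the cases $5\leq k<10^9$ remain open. The threshold has not been optimised, but the method needs $k$ to be a large multiple of $(\log k)^2$ and does not reach small $k$. Uniqueness fails for $k=3$, since both $\mathcal L_3$ and the Fano plane have seven points.

\section{Proofs}

Throughout, $r=k-1$ and $M=\binom{2r}{r}$, and logarithms are to the base $2$. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\smallsetminus\{x\}$. When the points are linearly ordered, $A<B$ means that every point of $A$ precedes every point of $B$. Random orderings are uniform.

\begin{construction}[Erd\H{o}s and Lov\'asz]\label{con:EL}
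Let $X$ be a set of size $2k-2$, the \emph{core}. For each unordered partition of $X$ into two $(k-1)$-sets $E$ and $E'$, take one new point $x_E=x_{E'}$. Put
\[
\mathcal L_k=\binom{X}{k}\sqcup\Big\{E+x_E:E\in\binom{X}{k-1}\Big\}.
\]
This family is intersecting and has $2k-2+M/2$ points. It is $3$-chromatic: a $2$-colouring either makes a $k$-subset of $X$ monochromatic, or splits $X$ into two $(k-1)$-sets $E,E'$, and then $E+x_E$ or $E'+x_E$ is monochromatic. In a $3$-chromatic family every blocking set contains a block. So $\mathcal L_k$ is a $MIF(k)$.
\end{construction}

\begin{theorem}\label{thm:stab}
Let $r\geq7$, and let $\II$ be an $ISP(r,r)$ with $M-\eps$ pairs. For a $2r$-set $Y$, let $m_Y$ be the number of pairs of $\II$ whose union is $Y$. Then
\begin{itemize}
\item[(a)] $M-\max_Y m_Y\leq(3r+1)\eps$;
\item[(b)] the sum of those $m_Y$ which are at most $2^{r/4}$ is at most $8\eps$.
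\end{itemize}
\end{theorem}

\begin{proof}
Let $(A_i,B_i)$ be the pairs of $\II$. A \emph{gap} is a triple $(i,a,b)$ with $a\in A_i$ and $b\in B_i$ such that $(A_i-a+b,\,B_i-b+a)$ is not a pair of $\II$. Let $g$ be the number of gaps. We first show that
\begin{equation}\label{eq:gaps}
g\leq6r^2\eps.
\end{equation}
Order the points at random. For $a\in A_i$ and $b\in B_i$, let $\Omega(i,a,b)$ be the event
\[
A_i-a<b<a<B_i-b.
\]
It has probability $1/(r^2M)$. Say that an ordering in $\Omega(i,a,b)$ is \emph{spoiled} for $(i,a,b)$ by the index $h$ if either
\begin{itemize}
\item[(i)] $A_h<B_h$, or
\item[(ii)] the ordering lies in $\Omega(h,c,d)$ for some $c\in A_h$, $d\in B_h$ with $b<d<c<a$.
\end{itemize}

\claim{Claim 1}If $(i,a,b)$ is a gap then, conditionally on $\Omega(i,a,b)$, the ordering is spoiled with probability at most $\frac23$.

\pclaim Put $Y=A_i\cup B_i$, $E=A_i-a+b$ and $E'=B_i-b+a$. Suppose that $h$ spoils an ordering. In case (i) we have $h\neq i$, and a point of $A_h\cap B_i$ precedes a point of $B_h\cap A_i$. These points must be $b$ and $a$. So in both cases $A_h<a$ and $b<B_h$, whence
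\[
A_h\cap Y\subseteq E,\qquad B_h\cap Y\subseteq E'.
\]
Let $\Lambda$ be the set of all indices $h$ satisfying these two inclusions. The pairs $(A_h\smallsetminus Y,B_h\smallsetminus Y)$, $h\in\Lambda$, form an $ISP$. Their sizes $(s_h,t_h)$ differ from $(0,0)$, because $(E,E')$ is not a pair of $\II$.

Fix $h\in\Lambda$ with sizes $(s,t)$, and condition on $\Omega(i,a,b)$. Case (i) implies $E\cup A_h<E'\cup B_h$, which has conditional probability
\[
q_{s,t}=M\Big/\binom{2r+s+t}{r+s}.
\]
In case (ii) the points $c,d$ lie outside $Y$, and $(E\cup A_h)-c<d<c<(E'\cup B_h)-d$. There are $st$ choices of $(c,d)$, and for each the conditional probability of this arrangement is $q_{s,t}/((r+s)(r+t))$. Since $s,t\leq r$, the index $h$ spoils with conditional probability at most $\frac54q_{s,t}$.

Put $p_{s,t}=\binom{s+t}{s}q_{s,t}$. This is symmetric in $s$ and $t$. If $s\geq t$ and $s\geq1$, then
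\[
\frac{p_{s,t}}{p_{s-1,t}}=\frac{(s+t)(r+s)}{s(2r+s+t)}\leq1.
\]
Hence $p_{s,t}\leq p_{1,0}=\frac{r+1}{2r+1}$ whenever $(s,t)\neq(0,0)$. By \eqref{eq:bol}, the conditional probability of being spoiled is at most
\[
\frac54\cdot\frac{r+1}{2r+1}\sum_{h\in\Lambda}\binom{s_h+t_h}{s_h}^{-1}\leq\frac54\cdot\frac{r+1}{2r+1}\leq\frac23.
\]

\claim{Claim 2}An ordering is an unspoiled member of $\Omega(i,a,b)$ for at most two gaps $(i,a,b)$.

\pclaim Let $(i,a,b)$ and $(h,c,d)$ be two such gaps. Then $i\neq h$, since the ordering and $i$ determine $a$ and $b$. Choose $e\in A_h\cap B_i$ and $e'\in A_i\cap B_h$. By symmetry we may assume $e<e'$. Then $e=b$ and $e'=a$, so that $b\in A_h$ and $a\in B_h$. If $b\neq c$ and $a\neq d$, then $b<d<c<a$, and $h$ spoils the ordering for $(i,a,b)$. Therefore one of the intervals $[b,a]$ and $[d,c]$ begins where the other ends. Three intervals, each having two distinct ends, cannot be pairwise related in this way. This proves the claim.

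\smallskip
In an unspoiled ordering no $h$ satisfies $A_h<B_h$, and the probability that no $h$ does so is $\eps/M$. The two claims give $\frac13\cdot g/(r^2M)\leq2\eps/M$, which is \eqref{eq:gaps}.

Now consider the Johnson graph on the $r$-subsets of a $2r$-set $Y$, in which two sets are adjacent if they share $r-1$ points. The number $g_Y$ of gaps with $A_i\cup B_i=Y$ is the number of edges leaving the vertex set $\{A_i:A_i\cup B_i=Y\}$, which has size $m_Y$. The graph is $r^2$-regular, with second largest eigenvalue $r^2-2r$. The standard spectral bound for edge cuts (see \cite{BH} for both facts) gives $g_Y\geq2r\,m_Y(1-m_Y/M)$. Writing $\delta=M-\max_Ym_Y$ and summing over $Y$, we get
\[
6r^2\eps\geq g\geq2r(M-\eps)\frac{\delta}{M}\geq2r(\delta-\eps).
\]
This proves (a).

For (b) we use the usual isoperimetric induction to show that any $m\geq1$ vertices of this graph span at most $\frac r2m\log m$ edges. If $m\geq2$, take a point which lies in some but not all of the $m$ sets. It divides them into two classes, of sizes $m_1\leq m_2$. Each set has at most $r$ neighbours in the other class, and $m_1\log m_1+m_2\log m_2+2m_1\leq m\log m$. This completes the induction. Consequently $g_Y\geq r\,m_Y(r-\log m_Y)\geq\frac34r^2m_Y$ when $1\leq m_Y\leq2^{r/4}$, and (b) follows from \eqref{eq:gaps}.
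\end{proof}

\begin{theorem}\label{thm:heavy}
Let $\F$ be a $MIF(k)$ and let $X$ be a $2r$-set. Suppose that there are distinct points $x_1,\dots,x_n$ outside $X$, and partitions $X=E_h\sqcup E'_h$, such that $E_h+x_h$ and $E'_h+x_h$ are blocks for $1\leq h\leq n$. Put $\delta=M-2n$. Let $j\leq k-2$ be an integer with $2^{j-1}>4k$. Then there is a set $H\supseteq X$ such that every block has at most $j$ points outside $H$, and
\[
\#(H\smallsetminus X)\leq\frac{k\delta}{2^{j-1}-4k}.
\]
\end{theorem}

\begin{proof}
As $\F$ is intersecting, the $2n$ sets $E_h,E'_h$ are distinct. Call the other $\delta$ subsets of $X$ of size $r$ \emph{missing}.

Let $\mathcal D$ consist of all sets $B\smallsetminus J$, where $B\in\F$, $J\subseteq B\smallsetminus X$ and $\#(J)=j+1$. By (M1), no member of $\mathcal D$ is a blocking set of $\F$. Let $\{C_1,\dots,C_q\}$ be a minimal subfamily of $\F$ for which no member of $\mathcal D$ is a blocking set, and put $H=X\cup C_1\cup\dots\cup C_q$. If a block $B$ contained a set $J$ of $j+1$ points outside $H$, then $B\smallsetminus J\in\mathcal D$ would meet every $C_i$. So it remains only to bound $q$.

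By minimality, for each $i$ there is a set $D_i=B_i\smallsetminus J_i\in\mathcal D$ which misses $C_i$ and meets all the other $C_h$. So the pairs $(C_i,D_i)$ form an $ISP(k,k-j-1)$. Order $P_\F\cup X$ at random, and let $E$ consist of the first $r$ points of $X$. The events $C_i<D_i$ are pairwise disjoint. Since $\binom{l-1}{k}\leq\frac12\binom lk$ for $k<l\leq2k$, each has probability
\[
\binom{2k-j-1}{k}^{-1}\geq2^{j-1}\binom{2k-2}{k}^{-1}\geq\frac{2^{j-1}}{M}.
\]
Suppose that $C_i<D_i$. Then $C_i$ misses $X\smallsetminus E$, or else $D_i$, and hence $B_i$, misses $E$. If moreover $E\in\{E_h,E'_h\}$, it follows that $x_h\in C_i\cup B_i$. So at most $4k$ values of $E$ which are not missing are compatible with $C_i<D_i$. Each value has probability $1/M$. Thus, with probability at least $(2^{j-1}-4k)/M$, we have $C_i<D_i$ and $E$ is missing. Summing over $i$ gives $q(2^{j-1}-4k)\leq\delta$.
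\end{proof}

\begin{theorem}\label{thm:cube}
Let $V$ be a finite set and $I\subseteq V$. For $x\in V$, let $A_x,B_x$ be finite sets with $A_x\cap B_x=\{x\}$, and put $m_x=\#(A_x)+\#(B_x)-2$. Suppose that $A_x\cap B_y\neq\emptyset$ for all $x,y\in V$, and that $(A_x\cup B_x)\cap I=\{x\}$ for all $x\in I$. Then
\[
\sum_{x\in I}2^{-m_x}+\frac23\sum_{x\in V\smallsetminus I}2^{-m_x}\leq1.
\]
\end{theorem}

\begin{proof}
Let $w(x)$ be the contribution of $x$ to the left side, with $w(x)=0$ for $x\notin V$, and put $w(Z)=\sum_{x\in Z}w(x)$. We use induction on $\#(V)$, the empty case being trivial.

Let $Z$ be a finite set meeting $V$. Colour its points red or blue, independently and with equal probabilities. Retain those $y\in V\smallsetminus Z$ for which $A_y\cap Z$ is red and $B_y\cap Z$ is blue, and delete the points of $Z$ from their sets. The retained system satisfies the hypotheses, so its total weight is at most $1$. Its expected total weight is $w(V)-w(Z)$. Nothing is retained if some $A_x$ lies in $Z$ and is red, or if some $B_x$ lies in $Z$ and is blue. These two events are disjoint. Let $p(Z)$ be the sum of their probabilities. Then $w(V)-w(Z)\leq1-p(Z)$, and it suffices to find $Z$ with $w(Z)\leq p(Z)$.

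If some $A_x$ or $B_x$ is a singleton, take $Z=\{x\}$. Either both are singletons and $p(Z)=1$, or $w(x)\leq\frac12\leq p(Z)$. So assume that all the sets have at least two points. Choose $x$ with $w(x)$ maximum, and put $a=\#(A_x)$, $b=\#(B_x)$, $m=m_x$ and $Z=A_x\cup B_x$. Every $y\in Z-x$ has $w(y)\leq\frac232^{-m}$. This is clear if $x\notin I$. If $x\in I$, then $y\notin I$, and for $y\in V$ the inequality $w(y)\leq2^{-m}$ forces $m_y\geq m$. Therefore
\[
w(Z)\leq\Big(1+\frac{2m}3\Big)2^{-m},\qquad
p(Z)\geq2^{-a}+2^{-b}=(2^{a-2}+2^{b-2})2^{-m}\geq m2^{-m}.
\]
This settles the case $m\geq3$.

Let $m=2$, say $A_x=\{x,y\}$ and $B_x=\{x,z\}$. Then $w(Z)\leq\frac7{12}$ and $p(Z)\geq\frac12$. We may assume $w(Z)>\frac12$, which forces $y,z\in V$ and $m_y=m_z=2$. Write $B_y=\{y,t\}$ and $A_z=\{z,t'\}$. Note that $B_y\neq B_x$ and $A_z\neq A_x$. If $t$ or $t'$ lies in $Z$, then $p(Z)\geq\frac14+\frac38>\frac7{12}$. Otherwise $t=t'$, since $A_z$ meets $B_y$. In that case
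\[
w(Z+t)\leq\frac7{12}+\frac14<\frac7{16}+\frac7{16}\leq p(Z+t).\qedhere
\]
\end{proof}

\begin{definition}\label{def:sol}
Let $\F$ be a $MIF(k)$ with $k\geq2$, and let $x\in A\in\F$. A \emph{partner} of $(A,x)$ is a block $B$ with $A\cap B=\{x\}$. One exists by (M1). A \emph{substitute} for $x$ in $A$ is a point $f\notin A$ such that $A-x+f$ is a block. Note that every substitute lies in every partner.

A point $x$ is \emph{loose} if it has at least $k/2$ substitutes in each block containing it. It is \emph{solitary} if it is loose and shares no block with another loose point. Let $I_\F$ be the set of solitary points. For each $x\in I_\F$ fix two blocks $T_x+x$ and $T'_x+x$ which meet only in $x$, where $x\notin T_x\cup T'_x$. As no block contains two solitary points,
\[
\II_\F=\{(T_x,T'_x):x\in I_\F\}\sqcup\{(T'_x,T_x):x\in I_\F\}
\]
is an $ISP(r,r)$. We put $\eps(\F)=M-2\#(I_\F)$, which is non-negative by \eqref{eq:bol}.
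\end{definition}

\begin{construction}\label{con:tests}
Let $\F$ be a $MIF(k)$ in which every block has at most $j$ points outside a set $H$, where $k\geq2j+8$. To each point $y\in P_\F\smallsetminus H$ we attach some \emph{tests}. A test is a pair $(S,T)$ of disjoint sets not containing $y$. It has an \emph{owner} $y$ and a \emph{level} $i\in\{0,1,2,3\}$.

If $y$ is solitary, its tests are $(T_y,T'_y)$ and $(T'_y,T_y)$, of level $0$. Otherwise it has eight tests, namely $(S_i,T_i)$ and $(T_i,S_i)$ of level $i$ for $0\leq i\leq3$, defined as follows.

\smallskip
\emph{Case 1: $y$ is not loose.} Take a block $A\ni y$ in which $y$ has fewer than $k/2$ substitutes, and a partner $B_0$ of $(A,y)$. Choose distinct points $f_1,f_2,f_3\in B_0\cap H$ which are not substitutes. They lie outside $A$. By (M2), for $1\leq i\leq3$ there is a block $B_i$ disjoint from $A-y+f_i$, and this block contains $y$. Put $S_0=A-y$, $T_0=B_0-y$, and
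\[
S_i=A-y+f_i,\qquad T_i=(B_i-y)\cup\{f_h:1\leq h<i\}\qquad(1\leq i\leq3).
\]

\emph{Case 2: $y$ is loose and shares a block $A$ with a loose point $x\neq y$.} The substitutes for $x$ in $A$ all lie in one block, so four of them, $f_0,\dots,f_3$, lie in $H$. Let $B_i$ be a partner of $(A-x+f_i,\,y)$, and put
\[
S_i=A-x-y+f_i,\qquad T_i=(B_i-y)\cup\{f_h:0\leq h<i\}\qquad(0\leq i\leq3).
\]

The tests have the following properties.
\begin{itemize}
\item[(T1)] If $(S,T)$ has owner $y$, then each of $S+y$ and $T+y$ is the union of a block and a subset of $H$.
\item[(T2)] If $(S,T)$ has level $i$, then $\#(S\cup T)\leq2r+i$.
\item[(T3)] If $(S,T)$ and $(S',T')$ are different tests with the same owner, then $S\cap T'$ or $S'\cap T$ meets $H$.
\end{itemize}
The first two are immediate, as is (T3) for a solitary owner. For any other owner, all the $S_i$ have a common point in $A\cap H$, which deals with $(S_i,T_i)$ and $(T_h,S_h)$. Also, for $h<i$ we have $f_h\in S_h\cap T_i$, except when $h=0$ in Case~1, where $f_i\in S_i\cap T_0$. This deals with the remaining pairs.
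\end{construction}

\begin{theorem}\label{thm:light}
Let $k\geq10^9$ and $j=\lceil2\log k\rceil+10$. Let $\F$ be a $MIF(k)$ in which every block has at most $j$ points outside a finite set $H$. Let $s$ be the number of pairs of $\II_\F$ whose union is not contained in $H$. Then
\[
\#(P_\F\smallsetminus H)\leq\frac M2-\frac{\eps(\F)}{12}+\frac s{144}.
\]
\end{theorem}

\begin{proof}
Write $I=I_\F$ and $\eps=\eps(\F)$, and take the tests of Construction~\ref{con:tests}. A test $(S,T)$ \emph{involves} its owner and the points of $S\cup T$. By (T1), it involves fewer than $2j$ points outside $H$. Call it \emph{pure} if its owner is solitary and $S\cup T\subseteq H$. At most $s$ impure tests have a solitary owner.

Let $G$ be the set of points outside $H$ which are involved in more than $500j$ impure tests. Put
\[
L=P_\F\smallsetminus(H\cup G),\qquad u=\#(L\smallsetminus I).
\]
There are at most $s+8u+8\#(G)$ impure tests. So $500j\,\#(G)\leq2j(s+8u+8\#(G))$, that is,
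\begin{equation}\label{eq:G}
\#(G)\leq\frac{s+8u}{242}.
\end{equation}
A point of $L$ is involved in no pure tests but its own, and hence in at most $500j+2$ tests altogether.

From now on we consider only tests whose owners lie in $L$. For any set $S$ put $\overline S=S\cap(H\cup G)$, and for a test $\tau=(S,T)$ put $m(\tau)=\#((S\cup T)\cap L)$. By (T1), both $\overline S$ and $\overline T$ have at least $k-j$ points, and $m(\tau)\leq2j-2$.

Order $H\cup G$ at random. Call $\tau=(S,T)$ \emph{active} if $\overline S<\overline T$. Say that $\tau$ \emph{clashes} with $\tau'=(S',T')$ if $\overline S\cap\overline{T'}$ or $\overline{S'}\cap\overline T$ is non-empty. A test \emph{survives} if it is active and, in case it is impure, clashes with no active test.

If $\tau$ and $\tau'$ involve no common point of $L$, then both of the above intersections are non-empty, by (T1) and because $\F$ is intersecting. So they cannot both be active. In particular, two pure tests are never active together: they would have the same owner, and so be reverses of each other. It follows that no two surviving tests clash.

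\claim{Claim}For a test $\tau$ of level $i$,
\[
2^{-m(\tau)}\Pr(\tau\text{ survives})\geq
\begin{cases}
1/M&\text{if $\tau$ is pure},\\[1mm]
\frac{149}{150}\,2^{-i}/M&\text{otherwise}.
\end{cases}
\]

\pclaim The pure case is clear. Let $\tau=(S,T)$ be impure, and write $m=m(\tau)$. The numbers $c_n=\binom n{\lfloor n/2\rfloor}$ satisfy $\frac{2(n+1)}{n+2}\leq c_{n+1}/c_n\leq2$. Hence
\[
c_{2r+i-m}\leq2^ic_{2r-m}\leq2^{i-m}M\,\frac{2r+1}{2r+1-m}.
\]
By (T2), $\tau$ is active with probability at least $1/c_{2r+i-m}$. Therefore
\begin{equation}\label{eq:active}
2^{-m}\Pr(\tau\text{ is active})\geq\Big(1-\frac jk\Big)\frac{2^{-i}}M.
\end{equation}

Next suppose that $\tau'=(S',T')$ clashes with $\tau$, say $z\in\overline S\cap\overline{T'}$. The other case is symmetric. If both tests are active, then $\overline{S'}<z<\overline T$. So $\overline S\cup\overline{S'}<\overline T$, and $z$ is the last point of $\overline{S'}+z$. These two events are independent, and the first implies that $\tau$ is active. Hence
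\begin{equation}\label{eq:clash}
\Pr(\tau'\text{ is active}\mid\tau\text{ is active})\leq\frac1{k-j+1}.
\end{equation}
At most $2j(500j+2)$ tests involve a point of $L$ in common with $\tau$, and only these can be active together with $\tau$. For $k\geq10^9$ we have $j^2\leq(2\log k+11)^2\leq k/190000$, so that
\[
\frac jk+\frac{2j(500j+2)}{k-j+1}\leq\frac{1010j^2}{k}\leq\frac1{150}.
\]
The claim now follows from \eqref{eq:active}, \eqref{eq:clash} and the union bound.

\smallskip
Fix an ordering. By (T3), the surviving tests have distinct owners. For a surviving test $(S,T)$ with owner $y$, put $A_y=(S\cap L)+y$ and $B_y=(T\cap L)+y$. Then $A_y\cap B_y=\{y\}$. If $(S',T')$ is another surviving test, with owner $y'$, then $S+y$ meets $T'+y'$ by (T1). As the two tests do not clash, $A_y$ meets $B_{y'}$. If $y$ is solitary, then $A_y\cup B_y$ contains no other solitary point. So Theorem~\ref{thm:cube} applies, and gives
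\[
\sum_{\tau\text{ surviving}}\theta(\tau)\,2^{-m(\tau)}\leq1,
\]
where $\theta(\tau)=1$ if the owner of $\tau$ is solitary and $\theta(\tau)=\frac23$ otherwise.

Take expectations and use the claim. Since $\frac23\cdot2\,(1+\frac12+\frac14+\frac18)=\frac52$, we obtain
\[
2\#(L\cap I)-\frac s{150}+\frac52\cdot\frac{149}{150}\,u\leq M,
\]
that is,
\begin{equation}\label{eq:first}
2\#(L)\leq M+\frac s{150}-\frac{29}{60}\,u.
\end{equation}
On the other hand, $2\#(L\cap I)\leq2\#(I)=M-\eps$, so that
\begin{equation}\label{eq:second}
2\#(L)\leq M-\eps+2u.
\end{equation}
Adding five times \eqref{eq:first} to \eqref{eq:second} and dividing by $12$, we get
\[
\#(L)\leq\frac M2-\frac\eps{12}+\frac s{360}-\frac{5u}{144}.
\]
Now add \eqref{eq:G}. As $\frac8{242}<\frac5{144}$ and $\frac1{360}+\frac1{242}<\frac1{144}$, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:main}
For $k\geq10^9$,
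\[
N(k)=2k-2+\frac12\binom{2k-2}{k-1},
\]
and every $MIF(k)$ with $N(k)$ points is isomorphic to $\mathcal L_k$. Moreover, if a $MIF(k)$ has at least $N(k)-t$ points, then it contains all but at most $150kt$ of the blocks $E+x_E$ of some copy of $\mathcal L_k$.
\end{theorem}

\begin{proof}
Let $\F$ be a $MIF(k)$, and put $\eps=\eps(\F)$ and $j=\lceil2\log k\rceil+10$. Apply Theorem~\ref{thm:stab} to $\II_\F$. Choose a $2r$-set $X$ with $m_X$ maximum. Then
\[
\delta:=M-m_X\leq3k\eps.
\]
The $m_X$ pairs with union $X$ come from $m_X/2$ distinct solitary points, so Theorem~\ref{thm:heavy} applies with this $\delta$. Since $2^{j-1}\geq512k^2$, it gives a set $H_0\supseteq X$, with $\#(H_0\smallsetminus X)\leq\delta/(500k)$, outside which every block has at most $j$ points.

Let $H$ be the union of $H_0$ and all the sets $Y\neq X$ with $m_Y>2^{r/4}$. At most $\delta$ pairs of $\II_\F$ have a union other than $X$, so there are at most $2^{-r/4}\delta$ such sets $Y$. Thus
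\[
\#(H\smallsetminus X)\leq\frac\delta{500k}+2r\,2^{-r/4}\delta\leq\frac\delta{450k}\leq\frac\eps{150}.
\]
By Theorem~\ref{thm:stab}(b), at most $8\eps$ pairs of $\II_\F$ have a union not contained in $H$. Theorem~\ref{thm:light} now yields
\begin{equation}\label{eq:final}
\vs{\F}\leq2k-2+\frac\eps{150}+\frac M2-\frac\eps{12}+\frac\eps{18}\leq2k-2+\frac M2-\frac\eps{50}.
\end{equation}
Together with \eqref{eq:lower}, this determines $N(k)$.

If $\vs{\F}\geq N(k)-t$, then \eqref{eq:final} gives $\eps\leq50t$, and so $\delta\leq150kt$. The pairs of $\II_\F$ with union $X$ provide $M-\delta$ of the blocks $E+x_E$ of a copy of $\mathcal L_k$ with core $X$. This proves the last assertion.

Finally, let $\vs{\F}=N(k)$. Then $\delta=0$, so $\F$ contains all the blocks $E+x_E$, and its points are those of $X$ together with the solitary points $x_E$. Hence a block of $\F$ either lies in $X$, or has the form $E+x$ with $E\subseteq X$ and $x\notin X$. In the second case it must meet $(X\smallsetminus E)+x_E$, so $x=x_E$. Thus $\F\subseteq\mathcal L_k$, and equality holds by the maximality of $\F$.
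\end{proof}

\begin{corollary}\label{cor:chrom}
Let $k\geq10^9$. An intersecting family of $k$-sets with no blocking set of size less than $k$ has at most $2k-2+\frac12\binom{2k-2}{k-1}$ points. This is also the maximum number of points of a $3$-chromatic intersecting family of $k$-sets, and $\mathcal L_k$ is the only $3$-chromatic one attaining it.
\end{corollary}

\begin{proof}
Given a family as in the first sentence, add new blocking sets of size $k$ to it, one at a time. The family stays intersecting and keeps property (M1), so it never has more than $k^k$ blocks. The process therefore ends in a $MIF(k)$, to which Theorem~\ref{thm:main} applies. A $3$-chromatic intersecting family of $k$-sets is already a $MIF(k)$, since each of its blocking sets contains a block. As $\mathcal L_k$ is $3$-chromatic, the second sentence also follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
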